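\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\sig}{\Sigma}
\newcommand{\gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Ci}{C^{(1)}}
\newcommand{\Cii}{C^{(2)}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Uniqueness from a single measurement for an inclusion in an anisotropic elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

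\begin{abstract}
Let a three dimensional homogeneous anisotropic elastic body contain a connected homogeneous inclusion with real-analytic boundary. We ask whether one static experiment identifies the inclusion. We prove that, for almost every displacement prescribed on an arbitrarily small part $\sig$ of the boundary, the traction measured on $\sig$ determines both the shape of the inclusion and its $21$ elastic moduli. No convexity, smallness or a priori bound is assumed, and the unknown shapes form an infinite dimensional family. The tensors are subject to an algebraic nondegeneracy condition. It holds for generic tensors, and for any two isotropic materials that differ in both $\mu$ and $\lambda+\mu$. If $\sig$ is not flat, the same measurement also determines the surrounding material.
\end{abstract}

\section{Introduction}

In the formulation of inverse boundary value problems that goes back to Calder\'on \cite{Calderon}, the data are the responses of a medium to all boundary inputs. For piecewise homogeneous media this is far more than a count of variables requires. An interface is described by a function of two variables, and so is the response to one input. It is therefore natural to ask whether one experiment is enough.

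For static anisotropic elasticity, C\^arstea, Honda and Nakamura \cite{CHN} proved that the localized Dirichlet-to-Neumann map (DN map) determines a piecewise homogeneous tensor with unknown curved subanalytic interfaces. Their theorem uses infinitely many pairs of Cauchy data. In this paper we take the basic case of one closed analytic interface and prove that a single pair suffices. For each inclusion, almost every boundary displacement distinguishes it from all other analytic inclusions, of any shape and with any tensor satisfying a nondegeneracy condition.

With the whole DN map, inclusions were identified in \cite{Isakov} for conductors and in \cite{INT} for elastic bodies, and stability in the isotropic elastic case was proved in \cite{ADMR}. One measurement determines a cavity or a rigid inclusion \cite{MR1,MR2}. For an elastic inclusion, uniqueness from finitely many measurements is described as largely open in \cite{ADMR}. The corresponding conductivity problem was studied by Friedman and Isakov \cite{FI}. The results there concern special shapes, such as convex polyhedra and balls \cite{FI,BFS,KS}; see \cite{Tsou} for a recent account. Analytic interfaces are central to that problem, since the exposed boundary portions of two inclusions with the same data are forced to be analytic \cite{AI}. Another line of work obtains uniqueness from finitely many measurements when the unknown depends on finitely many parameters \cite{AS,Carstea,APSS}. In particular, \cite{Carstea} treats piecewise homogeneous elasticity on a known partition, and \cite{APSS} uses random measurements. See also \cite{Poly,Single} for recent work on single measurements. We are not aware of an earlier single measurement theorem for elastic inclusions of general analytic shape.

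Two given media are easily separated by a random input. The difficulty is that the competing medium may be chosen after the input, from an infinite dimensional family. Our argument has two main steps. In the first (Proposition \ref{first}) we suppose that a competitor exists for a set of inputs of positive probability. We show that the mismatch created by a change of the input must then be removable, with few exceptions, by moving the competing interface. Such a motion is described by one scalar function. In the second step (Proposition \ref{second}) we compare two nearby competitors with this property. Their difference is then described by two scalar functions. But a thin elastic layer scatters all three polarizations, and $3>2$ gives a contradiction. The proof thus depends on the displacement having three components, and it does not apply to the conductivity equation.

Several tools come from earlier work. The recovery of a constant tensor from its surface impedance, and the passage from the DN map to an interior single layer operator, are taken from \cite{CHN}; the latter goes back to \cite{Ikehata}. For the linearization with respect to the interface in the scalar case see \cite{BFI}. Lemma \ref{thin} is a prevalence argument in the manner of \cite{SYC}. Lemma \ref{runge} uses the duality method of \cite{RS}. Counts of singular values and covering numbers were used to prove instability in \cite{Mandache,KRS}.

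Section \ref{setup} contains the definitions and the statements. Section \ref{impedance} collects what we need about impedance tensors and proves Proposition \ref{examples}. The two theorems are proved in Section \ref{proofs}.

\section{Setup and main results}\label{setup}

Let $\dom\subset\R^3$ be a bounded Lipschitz domain. Let $\sig\subset\pr\dom$ be a nonempty connected open set with smooth, possibly empty, boundary, and assume that $\pr\dom$ is $C^\infty$ near $\overline\sig$. An \emph{elastic tensor} is a symmetric positive definite linear map on real symmetric $3\times3$ matrices. It acts on a general matrix through its symmetric part.

Fix an elastic tensor $C_0$, the background. An \emph{analytic inclusion} consists of an elastic tensor $B\neq C_0$ and a domain $D\Subset\dom$, bounded by a connected real-analytic surface, such that $\dom\setminus\overline D$ is connected. We identify it with the medium
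\[
C=C_0+(B-C_0)\mathbf 1_D .
\]
Let $X$ be the closure of $C_c^\infty(\sig;\R^3)$ in $H^{1/2}(\pr\dom;\R^3)$. For $f\in X$ let $u_C^f\in H^1(\dom)$ solve $\dv(C\nabla u)=0$ with $u|_{\pr\dom}=f$. The localized DN map $\Lambda_C:X\to X^*$ sends $f$ to the traction of $u^f_C$ on $\sig$. One \emph{measurement} is a pair $(f,\Lambda_Cf)$.

Let $H=H^2_0(\sig;\R^3)$ with the norm $\|(1-\Delta_\sig)f\|_{L^2}$, and let $(\phi_k)$ be an orthonormal basis of $H$. The embedding $H\subset X$ is Hilbert--Schmidt with dense range. Hence the series $\sum g_k\phi_k$, with independent standard normal $g_k$, defines a Gaussian probability measure on $X$ with full support. The words ``almost every $f$'' refer to this measure.

We next describe the condition on the tensors. Let $n$ be a unit vector and let $\xi\perp n$ be real and nonzero. A \emph{wave} is a solution of a constant coefficient elasticity system of the form $e^{i\xi\cdot x}y(n\cdot x)$. Its traction in the direction $n$ has the form $e^{i\xi\cdot x}t(n\cdot x)$. We define matrices $Z^\pm$ and $A$ by
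\begin{align*}
&t=Z^-y &&\text{for the waves of $B$ that decay as } n\cdot x\to-\infty,\\
&t=-Z^+y,\quad \dot y=Ay &&\text{for the waves of $C_0$ that decay as } n\cdot x\to+\infty .
\end{align*}
The $Z^\pm$ are surface impedance tensors, and are Hermitian and positive definite \cite{Tanuma}. All three matrices are real-analytic and semialgebraic functions of $n$, $\xi$ and the tensors.

For a symmetric matrix $e$ define a vector $a$ and a symmetric matrix $\tau$ by
\begin{equation}\label{jumps}
\tau=C_0(e+a\otimes n)-Be,\qquad \tau n=0 .
\end{equation}
If $e$ is the strain on the inner side of an interface with outer normal $n$, then $a\otimes n$ and $\tau$ are the jumps of the displacement gradient and of the stress. Put
\begin{equation}\label{pdef}
p(e)=Z^-a+i\tau\xi,\qquad p^\sharp(e)=(Z^++Z^-)A(Z^++Z^-)^{-1}p(e).
\end{equation}
For $b\in\mathbb C^3$ let $e_b$ be the strain at $x=0$ of the wave of $B$ that decays as $n\cdot x\to-\infty$ and has $y(0)=b$. Define the matrix $q(n,\xi)$ by $qb=p(e_b)$. Finally let
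\[
\cB(n)=\{e\text{ real}:\ p(e)\wedge p^\sharp(e)=0\text{ for all }\xi\perp n\},
\]
which is an algebraic subset of the six dimensional space of strains. We say that $B$ is \emph{admissible} relative to $C_0$ if
\begin{itemize}
\item[{\it a)}] $\det q(n,\xi)$ does not vanish identically, and
\item[{\it b)}] $\dim\cB(n)\le2$ for all $n$ in a dense open subset of the sphere.
\end{itemize}

Our main results are the following.

\begin{thm}\label{main}
Let $\Ci$ be an analytic inclusion. There is a set $\mathcal N\subset X$, which is a countable union of closed sets of probability zero, with the following property. If $f\notin\mathcal N$, if $\Cii$ is any analytic inclusion with admissible tensor, and if
\[
\Lambda_{\Ci}f=\Lambda_{\Cii}f,
\]
then $\Ci=\Cii$.
\end{thm}

\begin{thm}\label{main2}
Suppose that $\sig$ is not contained in a plane. Then Theorem \ref{main} remains true when $\Cii$ is allowed an arbitrary background tensor, relative to which its inclusion tensor is admissible.
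\end{thm}

A closed set of probability zero is nowhere dense. The inputs that determine $\Ci$ are therefore also generic in the sense of Baire. The next proposition shows that admissibility is a mild restriction. Call $C_0$ \emph{simple} if the determinant of its acoustic matrix $b\mapsto (C_0(b\otimes\zeta))\zeta$, a polynomial in $\zeta$, has no repeated factor. The simple tensors form an open dense set.

\begin{prop}\label{examples}
The tensor $B$ is admissible in each of the following cases.
\begin{itemize}
\item[{\it i)}] $C_0$ and $B$ are isotropic, with Lam\'e moduli $(\lambda_0,\mu_0)$ and $(\lambda,\mu)$, and $\mu\ne\mu_0$, $\lambda+\mu\neq\lambda_0+\mu_0$.
\item[{\it ii)}] $C_0$ is simple and $B-C_0$ is positive or negative definite.
\item[{\it iii)}] $C_0$ is isotropic or simple, and $B$ lies outside a proper analytic subset depending on $C_0$.
\end{itemize}
\end{prop}

\begin{remark}
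The set $\mathcal N$ depends on the true medium $\Ci$ but not on the competitor. The law of $f$ depends on neither, so the input can be chosen with no knowledge of the inclusion. We do not claim that one fixed input works for all true media.
\end{remark}

We end this section with a comment on the hypotheses. Some inputs have to be excluded. Take concentric isotropic balls $D\subset\dom$, $\sig=\pr\dom$ and $f(x)=x$. The field in $D$ is then a uniform dilation, and the data do not depend on the shear modulus of $D$. Our proof also uses the analyticity and the connectedness of $\pr D$. The cases of several inclusions and of merely smooth ones are not settled here.

\section{Impedance tensors}\label{impedance}

We write $Z_B^-$ when the tensor has to be indicated. We will use the following result.

\begin{lem}[Section 3 of \cite{CHN}]\label{chn}
Let $\gamma$ be a connected smooth surface not contained in a plane. If $Z^-_B(n,\xi)=Z^-_{B'}(n,\xi)$ for all normals $n$ of $\gamma$ and all $\xi\perp n$, then $B=B'$.
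\end{lem}

On a smooth surface the DN map of either side is a classical pseudodifferential operator of order one, whose principal symbol is the impedance tensor of that side \cite{NU,Tanuma}.

\begin{lem}\label{rank}
If $\Ci\ne\Cii$ are analytic inclusions in the same background, then $\Lambda_{\Ci}-\Lambda_{\Cii}$ has infinite rank.
\end{lem}

\begin{proof}
Let $U$ be the component of $\dom\setminus(\overline D_1\cup\overline D_2)$ adjacent to $\sig$. If $\pr U\cap\dom\subset\pr D_1\cap\pr D_2$, then $U$ is open and closed in both connected sets $\dom\setminus\overline D_j$. In that case $D_1=D_2$ and $B_1\ne B_2$. Otherwise, after relabeling, $\pr U$ contains a piece of $\pr D_1$ outside $\overline D_2$. In both cases there is a connected open piece $\gamma\subset\pr D_1\cap\pr U$ on whose inner side $\Cii$ is a constant $B'\ne B_1$.

Let $G_j:H^{-1}(\dom)\to H_0^1(\dom)$ be the inverse of $-\dv(C^{(j)}\nabla\cdot)$, and let $\phi\in C_c^\infty(\gamma;\R^3)$. On $D_1\cup D_2$ the gradient of $G_j(\phi\,dS)$ is an $L^2$ limit of gradients of solutions $u^f_{C^{(j)}}$. Indeed, if $\sigma\in L^2(D_1\cup D_2)$ annihilates the latter, then $G_j(\dv\sigma)$ has zero Cauchy data on $\sig$. By Holmgren's theorem it vanishes in $U$, hence on $\gamma$, so $\sigma$ annihilates the former.

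The form $\int(\Ci-\Cii)\nabla u_1:\nabla u_2$ represents $\Lambda_{\Ci}-\Lambda_{\Cii}$ on solutions and $G_2-G_1$ on potentials. So if the first operator has finite rank, then so does $\phi\mapsto (G_2-G_1)(\phi\,dS)|_\gamma$. This is a pseudodifferential operator with principal symbol $(Z^++Z^-_{B'})^{-1}-(Z^++Z^-_{B_1})^{-1}$, which must therefore vanish. A compact analytic surface has no flat piece, so this contradicts Lemma \ref{chn}.
\end{proof}

Below, $\Op$ denotes semiclassical quantization with parameter $1/\om$, where $\om$ is large \cite{Zworski}.

\begin{lem}\label{background}
Suppose that $\sig$ is not contained in a plane. For almost every $f$, any two analytic inclusions with $\Lambda_{\Ci}f=\Lambda_{\Cii}f$ have the same background tensor.
\end{lem}

\begin{proof}
Inside $\sig$ the covariance of $f$ is a pseudodifferential operator with principal symbol $|\xi|^{-4}$. Let $b\in C_c^\infty(T^*\sig\setminus0)$ be a matrix symbol. Then $\om^2\|\Op(b)f\|_{L^2}^2$ has mean $(2\pi)^{-2}\int|b|^2|\xi|^{-4}+o(1)$ and variance $O(\om^{-2})$. Almost surely it converges to this integral along $\om=2^j$, first for a countable dense set of symbols $b$ and then for all of them.

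Let $d$ be the principal symbol of $\Lambda_{\Ci}-\Lambda_{\Cii}$ and let $\chi$ be a scalar cutoff. If the operator annihilates $f$, then $\|\Op(\chi d)f\|=O(\om^{-1})\|\Op(\tilde\chi)f\|+O(\om^{-\infty})$ for a larger cutoff $\tilde\chi$. This is $O(\om^{-2})$, so $\chi d=0$. Now apply Lemma \ref{chn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Put $J=B-C_0$, and let $T_0$, $T_B$ be the acoustic matrices of $C_0$, $B$ in the direction $n$. Let $e=e_b$ and $e^+=e+a\otimes n$. From \eqref{jumps} we have $T_0a=(Je)n$ and $T_Ba=(Je^+)n$, and therefore
\begin{equation}\label{qform}
\begin{aligned}
\bar b\cdot qb&=\overline{Z^-b}\cdot a-\bar e:\tau=J\bar e:e^+\\
&=J\bar e:e+T_0\bar a\cdot a=J\overline{e^+}:e^+-T_B\bar a\cdot a .
\end{aligned}
\end{equation}
So $q$ is definite when $J$ is. By analyticity, condition {\it a)} holds for all $B$ outside a proper analytic subset.

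Suppose that $C_0$ is simple and $J$ is invertible. For $n$ in a dense open set, $A$ has three distinct eigenvalues for an open set of $\xi$. For such $\xi$ and $e\in\cB(n)$, the vector $p(e)$ lies in one of three complex lines. Since $\operatorname{Re}p=(\operatorname{Re}Z^-)a$, the kernel of $p$ on real strains is spanned by $J^{-1}(l\otimes l)$, where $l=n\times\xi$. Thus $\cB(n)$ lies in a union of three real subspaces of dimension at most $3$.

If $\dim\cB(n)=3$, then $\cB(n)$ contains a three dimensional subspace $V$. For each of our $\xi$, the map $p$ sends $V$ into a complex line, so $V$ contains $J^{-1}(l\otimes l)$. These matrices span the three dimensional space $\{a=0\}$, which must then equal $V$. On that space $p=i\tau\xi$ spans a complex plane, a contradiction. This proves {\it ii)}, and {\it iii)} for simple $C_0$.

Now let both tensors be isotropic. Take $|\xi|=1$ and $\zeta=i\xi+n$, and put
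\[
m=\mu-\mu_0,\qquad k=\lambda+\mu-\lambda_0-\mu_0,\qquad \varkappa=1+\mu/\mu_0,\qquad M=\lambda_0+2\mu_0 .
\]
The strains $e_b$ are the symmetric parts of $\zeta\otimes(\alpha\zeta+\beta\bar\zeta+\gamma l)$, and \eqref{qform} equals
\[
m\varkappa(4|\alpha|^2+|\gamma|^2)+4k|\beta|^2+4|m\alpha+k\beta|^2/M .
\]
The determinant of this form is $16m^2k\varkappa(\varkappa(M+k)+m)/M$. The factor $\varkappa(M+k)+m=\varkappa(\mu_0+\lambda+\mu)+\mu-\mu_0$ is positive, which gives {\it a)}.

The eigenvectors of $A$ are the nonzero $g$ with $\bar\zeta\cdot g=0$. Both $Z^\pm$ are diagonal in the basis $\zeta,\bar\zeta,l$, and $Z^-\zeta=2\mu\zeta$. Hence $e\in\cB(n)$ means that
\[
0=\bar\zeta\cdot p=2\mu(a\cdot n-i\,a\cdot\xi)+\tau\xi\cdot\xi
\]
for all unit $\xi\perp n$. This confines $(a,\tau)$ to a line. The kernel of $e\mapsto(a,\tau)$ is $\ker J$, which has dimension at most one. This gives {\it b)} and proves {\it i)}.

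For isotropic $C_0$ and arbitrary $B$, the set $\cB(n)$ is defined by the linear equations $\bar\zeta\cdot(Z^++Z^-)^{-1}p(e)=0$. They depend analytically on $(B,n)$, and we have just seen that their rank is at least four somewhere. This completes {\it iii)}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{proofs}

Write $\Lambda=\Lambda_{\Ci}$. The admissible tensors form a semialgebraic set, which is a countable union of compact sets. We may also bound the complex size of local parametrizations of $\pr D$, and bound its distance from $\pr\dom$ from below. In this way the competitors $C\ne\Ci$ are covered by countably many compact families $\cK$, which can be taken as small as we wish. For each of them put
\[
\cP=\{(f,C)\in X\times\cK:\ \Lambda_Cf=\Lambda f\}.
\]
The projection of $\cP$ to $X$ is closed. Theorem \ref{main} is therefore a consequence of:

\begin{prop}\label{key}
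The projection of $\cP$ to $X$ has probability zero.
\end{prop}

The same covering argument shows that the exceptional set of Theorem \ref{main2} is a countable union of closed sets. It has probability zero by Theorem \ref{main} and Lemma \ref{background}.

From now on we assume that Proposition \ref{key} fails, and we derive a contradiction.

\subsection{Discussion of notation}

Let $S$ be the interface of one member of $\cK$, with outer normal $n_S$ and normal coordinates $(z,s)\mapsto z+sn_S(z)$. Each member is a pair $C=(\rho,B)$ with interface $\gam=\{s=\rho(z)\}$. The functions $\rho$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $S$. We identify functions on $\gam$ with functions on $S$, and write $\|\cdot\|$ for the norm of $L^2(S)$. We put $\vartheta=n\cdot n_S>0$, where $n$ is the outer normal of $\gam$. Constants in $\lesssim$ and $O(\cdot)$ are uniform over $\cK$ and over bounded sets of $f$.

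Let $V_\om$ be the span of the real Laplace eigenfunctions on $S$ with eigenvalue at most $\om^2$, and let $\Pi_\om$ be the orthogonal projection onto it. We use the following standard facts.

\begin{itemize}
\item[(F1)] Solutions are analytic up to an analytic interface, and up to an analytic boundary with analytic Dirichlet data. The bounds depend only on the ellipticity and on the analytic bounds of the data \cite{MN,CDN}. For small $\cK$, the inner and outer parts of $u^f_C$ therefore continue as solutions to a fixed collar $|s|<s_0$, where $|\rho|<s_0/4$. Their bounds there are $O(\|f\|_X)$.
\item[(F2)] Let a function be holomorphic and bounded by $1$ on a fixed neighborhood of $S$, and at most $\varepsilon$ in modulus on a subset of $S$ of measure $\eta>0$. Then it is $O(\varepsilon^\theta)$ on $S$, with $\theta>0$ and the constant depending on $\eta$ \cite{Vessella}.
\item[(F3)] We have $\dim V_\om\sim\kappa\om^2$ with $\kappa>0$. Unit vectors of $V_\om$ extend holomorphically to a fixed neighborhood of $S$ with bound $e^{O(\om)}$. The eigenfunction expansion of an analytic function converges exponentially fast \cite{Seeley}. We fix $K\ge1$ so that $\|(1-\Pi_{KL})\rho\|_{H^1}\le e^{-16L}$ on $\cK$ for large $L$.
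\item[(F4)] Let $N_C^-$ be the DN map of $D$, and let $N^+_C$ be the DN map on $\gam$ of $\dom\setminus\overline D$ with zero data on $\pr\dom$. Both are taken with the nonnegative sign. These operators and $(N_C^++N_C^-)^{-1}$ form bounded families of classical pseudodifferential operators. Each homogeneous term of their symbols at $z$ is a smooth function of $B$ and of a finite jet of $\rho$ at $z$ \cite{NU}. By pulling back to a fixed domain, $\Lambda_C$ and $N^-_C:H^2\to L^2$ are Lipschitz functions of $B$ and of $\rho\in C^4$.
\end{itemize}

Let $\dom^+$ be the union of the collar and the part of $\dom$ outside $S$. Let $X_0$ be the set of $f\in X$ for which there is $y\in H^1(\dom^+)$ with $\dv(C_0\nabla y)=0$, with $y|_{\pr\dom}=f$, and with traction $\Lambda f$ on $\sig$. By Holmgren's theorem $y$ is unique, and we write $y=\cE f$. Thus $\cE f$ is the continuation of the true field from a neighborhood of $\sig$.

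The set $X_0$ is a linear space, and $\cE$ is linear. By weak compactness the sets $\{\|\cE f\|_{H^1}\le j\}$ are closed and $\cE$ is weakly continuous on them, so $X_0$ and $\cE$ are Borel. By (F1), $X_0$ contains the projection of $\cP$, so it has positive probability. A Borel linear subspace of positive Gaussian measure has full measure and contains the Cameron--Martin space $H$. A Borel linear map from it to a Hilbert space is Hilbert--Schmidt on $H$ and is given almost surely by its series \cite[Chapters 2 and 3]{Bogachev}. So $\cE f=\sum g_k\cE\phi_k$ almost surely.

For a solution $y$ in $\dom^+$ with displacement $u$ and traction $t$ on $\gam$, define its \emph{mismatch}
\[
M_Cy=t-N^-_Cu .
\]
If $(f,C)\in\cP$, then $M_C\cE f=0$. Let $u^\pm$ be the continued outer and inner parts of $u^f_C$, with stresses $\sigma^\pm$. Let $a,\tau,p,p^\sharp$ be given by \eqref{jumps} and \eqref{pdef}, with $e$ the strain of $u^-$ on $\gam$. On a second interface $\rho'=\rho+h$, with normal $n'$, we have
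\[
M_{(\rho',B)}u^+=(\sigma^+-\sigma^-)n'-N^-_{(\rho',B)}(u^+-u^-)=-Ph+O(\|h\|_{C^4}^2).
\]
Here
\[
Ph=P_{f,C}h=N_C^-(\vartheta ha)+\tau\nabla_\gam(\vartheta h)+h\,w_0,
\]
where $w_0$ is a smooth vector field. The operator $P$ takes scalar functions to vector fields and has principal symbol $\vartheta p$.

Suppose also that $(f',C')\in\cP$, with $C'=(\rho',B')$, and put $y=\cE(f'-f)$. We have $M_{C'}\cE f'=0$, and $\|h\|_{C^4}\lesssim\|h\|^{3/4}$ by interpolation. Hence
\begin{equation}\label{lin}
\|M_Cy-Ph\|\lesssim\|h\|^{3/2}+\|h\|^{3/4}\|y\|_{H^1}+|B'-B| .
\end{equation}

We need three more definitions.
\begin{itemize}
\item A pair $(f,C)\in\cP$ is \emph{regular} if $p\wedge p^\sharp\not\equiv0$ on $T^*\gam\setminus0$. By analyticity $p\wedge p^\sharp$ is then nonzero almost everywhere.
\item A subset of $\cK$ is \emph{thin} if it is a countable union of sets of finite upper box dimension for the metric $\|\rho-\rho'\|+|B-B'|$.
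\item For $(f,C)\in\cP$ and $L\in\mathbb N$, let $\Pi^\perp$ be the projection in $L^2(S;\R^3)$ onto the orthogonal complement of $P_{f,C}V_{KL}$. We denote by $r_L(f,C)$ the number of singular values of $\Pi^\perp M_C\cE:H\to L^2$ that exceed $e^{-L}$.
\end{itemize}
Thus $r_L$ counts the changes of the input whose mismatch cannot be removed by moving the interface. We will prove the following statements.

\begin{lem}\label{thin}
If $\mathcal T\subset\cK$ is thin, then for almost every $f$ there is no $C\in\mathcal T$ with $(f,C)\in\cP$.
\end{lem}

\begin{prop}\label{zero}
For almost every $f$, every pair $(f,C)\in\cP$ is regular.
\end{prop}

\begin{prop}\label{first}
For almost every $f$, every regular pair $(f,C)$ satisfies $r_L(f,C)=o(L^2)$.
\end{prop}

\begin{prop}\label{second}
The set of all $C$ that occur in some regular pair with $r_L(f,C)=o(L^2)$ is thin.
\end{prop}

Together they show that almost no $f$ occurs in $\cP$, which is the required contradiction.

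\subsection{Arguments and lemmas}

The events below are projections of Borel sets, and so are measurable for the completed measure. We will twice use an elementary bound. Suppose that a Gaussian vector in a Hilbert space has $k$ principal standard deviations at least $\sigma$. Then it lies in a given ball of radius $\varepsilon$ with probability at most $(\varepsilon/\sigma)^k$.

\begin{proof}[Proof of Lemma \ref{thin}]
By (F4) and interpolation, $\Lambda_C$ is a H\"older function of $C$. So we may assume that, for every $\varepsilon$, the operators $T=\Lambda-\Lambda_C$ with $C\in\mathcal T$ have an $\varepsilon$-net with $O(\varepsilon^{-d})$ elements, where $d\in\mathbb N$. By Lemma \ref{rank} and a further countable splitting, we may assume that each $T|_H$ has $d+1$ singular values above a fixed positive number. If $Tf=0$ and $\|f\|_X\le j$, then $\|T_0f\|_{X^*}\le j\varepsilon$ for some $T_0$ in the net. This event has probability $O(\varepsilon^{-d}\varepsilon^{d+1})$. Let $\varepsilon\to0$ and then $j\to\infty$.
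\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $m=22$. For $\mathbf x=(x_1,\dots,x_m)\in(\dom^+)^m$, let $I_{\mathbf x}f\in\R^{6m}$ be the list of the strains of $\cE f$ at the $x_i$. Regard $I_{\mathbf x}$ as a map on $H$ and put $\Theta(\mathbf x)=\det(I_{\mathbf x}I_{\mathbf x}^*)$. This function is analytic. It does not vanish at distinct points near $\sig$, because there $\cE f=u^f_{\Ci}$ and the Runge approximation property applies.

We claim that the set of $C$ with $\Theta=0$ on $\gam^m$ is thin. Restrict the variables to $\gam$ one at a time. We find that, with $m-1$ of them frozen at a suitable value $\mathbf y$, the function $\Theta_{\mathbf y}$ of the remaining variable vanishes on $\gam$ but not identically. Hence some derivative $\pr_s^j\Theta_{\mathbf y}$ vanishes on $\gam$ while $\pr_s^{j+1}\Theta_{\mathbf y}$ does not. By the implicit function theorem, $\rho$ agrees on a disc with $\psi(\cdot,\mathbf y)$, where the disc and the analytic function $\psi$ belong to a fixed countable list. By (F2), $\rho$ is then a locally H\"older function of $\mathbf y$. This proves the claim, and by Lemma \ref{thin} we may discard these $C$.

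Let $(f,C)$ be a remaining pair that is not regular. The inner strain lies in $\cB(n(x))$ at every $x\in\gam$, and the outer strain is its image under a linear map depending on $(B,n(x))$. The Gauss map of $\gam$ is a local diffeomorphism on a dense open set. So we can choose $z_1,\dots,z_m$ in a fixed countable dense subset of $S$ such that the points $x_i=(z_i,\rho(z_i))$ satisfy $\Theta(\mathbf x)\ne0$ and $\dim\cB(n(x_i))\le2$. It follows that $I_{\mathbf x}f$ belongs to a fixed semialgebraic set $\mathcal Y\subset\R^{6m}$ of dimension at most $21+4m$. Here $21$ parameters come from $B$, and each point contributes two for the normal and two for the strain.

Fix the $z_i$ and let the $m$ heights vary. The set where $\Theta\neq0$ is covered by countably many open sets, on each of which $I_{\mathbf x}$ is invertible on a fixed subspace $E\subset H$ of dimension $6m$. Condition on the component of $f$ independent of $E$. The $E$-component must then lie in a smooth image of a subset of $\R^m\times\mathcal Y$. Since $5m+21<6m$, this has probability zero.
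\end{proof}

The next three lemmas are semiclassical. The class $S_{1/4}$ consists of the symbols with $\pr^\alpha\chi=O(\om^{|\alpha|/4})$.

\begin{lem}\label{count}
Let $\chi\in S_{1/4}$, $0\le\chi\le1$, be supported in a fixed compact subset of $T^*S$. Suppose that $\chi=1$ on $\{|\xi|\le2R\}$ outside a set of volume $\eta$. Then for large $\om$ there is an orthogonal projection $F$ of rank at most $\eta\om^2$ such that
\[
\|h\|\lesssim\|\Op(\chi)h\|+\|Fh\|,\qquad h\in V_{R\om}.
\]
The same holds on $V_{R\om}^3$.
\end{lem}

\begin{proof}
Insert a smooth spectral cutoff between $R\om$ and $2R\om$. The calculus shows that $(1-\Op(\chi))\Pi_{R\om}$ is bounded, and that its squared Hilbert--Schmidt norm is at most $(\eta+o(1))(\om/2\pi)^2$ per component. Let $F$ project onto its right singular vectors with singular value above $1/2$.
\end{proof}

\begin{lem}\label{remez}
Let $b$ range over a bounded set of vector valued $C^\infty$ functions near a compact box $W$, and fix $N$ and $m$. Outside a set of measure $o(1)$, uniformly in $b$, every point of $W$ with $|b|\ge\om^{-N}$ satisfies $|\pr^\alpha b|\le\om^{1/8}|b|$ for $|\alpha|\le m$.
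\end{lem}

\begin{proof}
Divide $W$ into boxes with sides of order $\om^{-1/(32m)}$. On each of them $b$ agrees with a Taylor polynomial $\pi$ of fixed degree up to $O(\om^{-N-1})$ in $C^m$. By scaling, $|\pr^\alpha\pi|\lesssim\om^{1/32}\sup|\pi|$ for $|\alpha|\le m$. By the Remez inequality for polynomials of fixed degree \cite{BG}, $|\pi|\ge\om^{-1/32}\sup|\pi|$ outside a fraction $o(1)$ of the box. The three estimates give the claim.
\end{proof}

\begin{lem}\label{parametrix}
Let $b$ be as in Lemma \ref{remez}, with square matrix values and $W\subset T^*\R^2$. Let $G\subset W$ be a set on which $|b|\ge\om^{-N}$ and $|b|\,|b^{-1}|\lesssim1$. Then there is $\chi\in S_{1/4}$, $0\le\chi\le1$, supported within $O(\om^{-1/4})$ of $G$, with $\chi=1$ on $G$ outside a set of volume $o(1)$. There is also $d\in\om^NS_{1/4}$, supported in $\operatorname{supp}\chi$, such that
\[
\Op(d)\Op(b)=\Op(\chi)+O(\om^{-\infty}).
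\]
\end{lem}

\begin{proof}
Remove from $G$ the exceptional set of Lemma \ref{remez} for $m=8N$. On the rest, $|\pr^\alpha b|\lesssim\om^{|\alpha|/8}|b|$ for every $\alpha$, since this is trivial for $|\alpha|>8N$. By Taylor's formula, $b$ changes by $o(|b|)$ within distance $O(\om^{-1/4})$ of such a point, and all these bounds persist there. Take $\chi$ supported in that neighborhood and put $d_0=\chi b^{-1}$. Then $|\pr^\alpha d_0|\lesssim\om^{|\alpha|/4}/|b|$.

In the composition formula the term $\om^{-|\alpha|}\pr_\xi^\alpha d_0\,D_z^\alpha b$ lies in $\om^{-5|\alpha|/8}S_{1/4}$ and is supported in $\operatorname{supp}\chi$. The remainders are of arbitrarily high order, because $d_0\in\om^NS_{1/4}$. Repeat the construction with the error terms in place of $\chi$, and sum asymptotically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Fix $c>0$ and a regular pair. We will find a neighborhood $\cU$ of it in $\cP$ such that the events
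\[
\mathcal A_L=\{f:\ r_L(f,C)\ge cL^2\text{ for some }(f,C)\in\cU\}
\]
have summable probabilities. Countably many such neighborhoods cover the regular pairs, so the Borel--Cantelli lemma then finishes the proof.

The symbol $p$ of our pair is nonzero almost everywhere. Choose a fixed cutoff $\chi$, supported where $\xi\ne0$ and $p\neq0$, that equals one on $\{|\xi|\le2K\}$ outside a set of volume $c/20$. Apply Lemma \ref{count} with $\om=L$, together with the usual elliptic estimate. This gives a projection $F$ of rank at most $cL^2/20$ such that
\[
\|h\|\lesssim\|P_{f,C}h\|+\|Fh\|,\qquad h\in V_{KL},
\]
for all pairs in a neighborhood $\cU$. Combine this with \eqref{lin} and (F3), and shrink $\cU$ to absorb the term $\|h\|^{3/2}$. For any two pairs in $\cU$ we obtain
\begin{equation}\label{lip}
\|\rho'-\rho\|\lesssim\|\cE(f'-f)\|_{H^1}+|B'-B|+\|F(\rho'-\rho)\|+e^{-16L}.
\end{equation}

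Put $\varepsilon=e^{-8L}$. Divide $\cK$ into classes in which $F\rho$ varies by at most $\varepsilon$ and $B$ by at most $\varepsilon^2$. For large $L$ we need at most $e^{cL^3/2}$ classes. Write the random input as $f=\sqrt{1-\varepsilon^2}f_0+\varepsilon f_1$, where $f_0$ and $f_1$ are independent copies of it. The event $\|\cE f_1\|_{H^1}>L$ has probability $O(L^{-2})$, and we discard it.

Fix $f_0$ and a class. Consider those $f_1$ for which $f\in\mathcal A_L$ by virtue of some $C$ in this class. If there are any, choose one, $f_1^*$, with corresponding pair $(f^*,C^*)$. For all the others \eqref{lip} gives $\|\rho-\rho^*\|\lesssim L\varepsilon$. Apply \eqref{lin} at $(f^*,C^*)$, project with its $\Pi^\perp$, and divide by $\varepsilon$. The result is
\[
\|\Pi^\perp M_{C^*}\cE(f_1-f_1^*)\|\lesssim L^{3/2}\varepsilon^{1/2},
\]
so the left side is at most $e^{-2L}$ for large $L$. The operator here has at least $cL^2$ singular values above $e^{-L}$. Hence these $f_1$ form a set of probability at most $e^{-cL^3}$. Summing over the classes, we find that $\mathcal A_L$ has probability at most $O(L^{-2})+e^{-cL^3/2}$.
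\end{proof}

For the last proposition we need to produce prescribed displacements on $\gam$ at a controlled cost.

\begin{lem}\label{runge}
There is $\gamma>0$ such that, for $C\in\cK$ and large $\om$, there is a linear map $v\mapsto\delta$ from $V_\om^3$ to $H$ with
\[
\|\delta\|_H\le e^{\gamma\om}\|v\|,\qquad \big\|u_C^\delta|_\gam-v\big\|\le2e^{-\om}\|v\| .
\]
\end{lem}

\begin{proof}
Solve the Dirichlet problem in $D$ with data $v$. By (F1), (F3) and the Cauchy--Kovalevskaya theorem, the solution extends as a solution for the medium $C$ to a fixed neighborhood of $\overline D$, with bound $e^{O(\om)}\|v\|$. Cut it off. Then $v$ is the trace of $G\Psi$, where $G$ is the Green operator of $C$. The source $\Psi$ is supported in a fixed compact subset of $\dom\setminus\overline D$, and $\|\Psi\|_{L^2}\le e^{O(\om)}\|v\|$.

Let $T\delta=u^\delta_C|_\gam$. For $\phi\in L^2(S;\R^3)$ let $y$ be the Green potential of the corresponding density on $\gam$. Then $\langle v,\phi\rangle=\int\Psi\cdot y$, and $\|T^*\phi\|_H$ is the $H^{-2}(\sig)$ norm of the traction of $y$.

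Extend $y$ by zero across a piece of $\sig$ and subtract the single layer potential of its localized traction. The result solves the constant coefficient system near that piece, and is $O(\|T^*\phi\|_H)$ on a ball outside $\dom$. Propagation of smallness for analytic functions gives
\[
\|y\|_{L^2(\operatorname{supp}\Psi)}\lesssim\|T^*\phi\|_H^\theta\|\phi\|^{1-\theta}.
\]
By Young's inequality, for $\gamma$ large enough,
\[
|\langle v,\phi\rangle|\le\big(e^{(\gamma-1)\om}\|T^*\phi\|_H+e^{-\om}\|\phi\|\big)\|v\| .
\]
So the component of $v$ in the spectral subspace $\{TT^*\le e^{-2\gamma\om}\}$ has norm at most $2e^{-\om}\|v\|$. Let $\delta$ be the preimage of least norm of the other component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Put $\eta=\kappa/100$, $c=\eta/(\gamma+2)^2$ and $R=K(\gamma+2)$. Fix a regular pair. We will find a neighborhood $\cU$ of it and an integer $N$ with the following property. Let $(f,C)$ and $(f',C')$ be pairs in $\cU$, and put $\varphi=\rho'-\rho$. If $\om$ is large and $L=\lceil(\gamma+1)\om\rceil$, then the conditions
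\begin{equation}\label{absurd}
\|\varphi\|=\om^{-2},\qquad |B'-B|\le\om^{-N},\qquad r_L(f,C),\ r_L(f',C')\le cL^2
\end{equation}
cannot all hold.

This is enough. Consider the pairs in $\cU$ with $r_L\le cL^2$ for all $L\ge j$. For any two of them with $\|\rho'-\rho\|$ small, we get $\|\rho'-\rho\|\le|B'-B|^{2/N}$. So their media form a set of finite box dimension. It remains to take the union over $j$ and over countably many neighborhoods $\cU$.

\medskip\noindent
\emph{Step 1: choice of $\cU$ and $N$.}
The Gauss map of $\gam$ is onto. By condition {\it a)} and analyticity, $\det q\neq0$ almost everywhere on $T^*\gam\setminus0$. We can therefore choose finitely many disjoint compact coordinate boxes in $T^*S\setminus0$, covering $\{|\xi|\le2R\}$ up to volume $\eta$, with the following property. On each box, after a permutation of components, the symbols of our regular pair satisfy
\[
\det q\ne0,\qquad p_1\ne0,\qquad p_1p_2^\sharp-p_2p_1^\sharp\ne0 .
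\]
Take $\cU$ so small that, for any two of its pairs, the quantities
\begin{equation}\label{nondeg}
\det q,\qquad p_1',\qquad (-p_2'/p_1',\,1,\,0)\cdot\big(\vartheta p^\sharp+i(\xi\cdot n_S)p\big)
\end{equation}
are bounded away from zero near the boxes. Primes refer to the second pair.

By (F2) there is $N$ such that, whenever $\|\varphi\|=\om^{-2}$, the part of the boxes lying over $\{|\varphi|<\om^{-N}\}$ has volume at most $\eta$. We now assume \eqref{absurd}. By interpolation, every derivative of $\varphi$ is $O(\om^{-7/4})$.

\medskip\noindent
\emph{Step 2: transfer of the second mismatch to $\gam$.}
Let $y$ be a solution in $\dom^+$ with Cauchy data $(u,t)$ on $\gam$. Expanding from $\gam$ to $\gam'$, we approximate $M_{C'}y$ by
\begin{equation}\label{taylor}
\cM(u,t)=\sum_{k<k_0}\frac1{k!}\Big[\varphi^k(C_0\pr_s^k\nabla y)\,n'-N_{C'}^-(\varphi^k\pr_s^ky)\Big],\qquad k_0=4N+12 .
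\end{equation}
The derivatives of $y$ are evaluated on $\gam$, where the equation expresses them as differential operators applied to $(u,t)$. Thus $\cM$ is defined on arbitrary pairs $(u,t)$. Write $P=P_{f,C}$ and $P'=P_{f',C'}$, and define
\[
\cS v=\cM(v,N_C^-v),\qquad \tilde Ph=\cM(w,-N_C^+w),\qquad w=-(N_C^++N_C^-)^{-1}Ph .
\]
In both operators the $k$-th term has order $k+1$. It is a sum of compositions of multiplication by $\varphi^k$ with members of bounded families. Hence $\om^{-1}\cS$ and $\om^{-1}\tilde P$ have semiclassical symbols that are bounded in $C^\infty$ near the boxes, and they are bounded on $V_{R\om}^3$ and $V_{R\om}$ respectively.

We compute the principal symbols of the terms with $k=1$. Up to $o(1)\varphi$, they are obtained by evaluating
\[
\varphi\,\big[\vartheta(\dot t-Z^-\dot y)+i(\xi\cdot n_S)(t-Z^-y)\big]
\]
on the wave of $C_0$ with the relevant Cauchy data. For $\cS$ the data are $(b,Z^-b)$. The wave of $B$ with the same data satisfies $t=Z^-y$ identically. Every wave with stress $\sigma$ satisfies $\dot t=-i\sigma\xi$. Subtracting the two waves gives $\dot t-Z^-\dot y=-i\tau\xi-Z^-a=-qb$. For $\tilde P$ the wave satisfies $t=-Z^+y$, $\dot y=Ay$ and $y(0)=-\vartheta(Z^++Z^-)^{-1}p$. So the two principal symbols are
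\begin{equation}\label{symbols}
-\varphi\,(\vartheta q+o(1))\qquad\text{and}\qquad \varphi\,\vartheta\big(\vartheta p^\sharp+i(\xi\cdot n_S)p+o(1)\big).
\end{equation}

\medskip\noindent
\emph{Step 3: a lower bound for $\cS$.}
We claim that
\begin{equation}\label{lowS}
\|v\|\le\om^N\|\cS v\|
\end{equation}
on a subspace of $V_\om^3$ of codimension at most $3\eta\om^2$.

Expand the full symbol of $\cS$ at $(z,\om\xi)$ up to an error $O(\om^{-N})$. Only finitely many derivatives of $\varphi$ occur. Consider a point $z$ where $|\varphi|\ge\om^{-N}$ and where all these derivatives are at most $\om^{1/8}|\varphi|$.

The term $k=0$ vanishes when $C'=C$. By (F4) it therefore contributes $O(\om^{9/8}|\varphi|+\om|B'-B|)$. The lower order part of the term $k=1$ contributes $O(\om^{9/8}|\varphi|)$. A term with $k\ge2$ contributes $O(\om^{k+9/8-7(k-1)/4}|\varphi|)$. All of these are $o(\om^2|\varphi|)$, so the full symbol is $-\om^2\varphi(\vartheta q+o(1))$.

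By Step 1 and Lemma \ref{remez}, this holds on the boxes outside a set of volume $\eta+o(1)$. Now Lemmas \ref{parametrix} and \ref{count} give \eqref{lowS}.

\medskip\noindent
\emph{Step 4: a joint lower bound for $\tilde P$ and $P'$.}
We claim that
\begin{equation}\label{lowP}
\|h\|+\|h'\|\le\om^N\|\tilde Ph-P'h'\|
\end{equation}
on a subspace of $V_{R\om}\times V_{R\om}$ of codimension at most $6\eta\om^2$.

Near the cone over one box, let $Q=(-P_2'(P_1')^{-1},1,0)$, where the inverse is a microlocal parametrix. Then $QP'$ is smoothing there. Consider the homogeneous term of degree two in the symbol of the scalar operator $Q\tilde P$.

The term $k=0$ of \eqref{taylor} does not contribute to it. In the contribution of a term with $k\ge2$, at most $k-1$ derivatives fall on $\varphi^k$. One factor $\varphi$ is left undifferentiated, so this contribution is $o(|\varphi|)$. By \eqref{nondeg} and \eqref{symbols}, the term of degree two is thus at least a constant times $|\varphi(z)|$ in modulus.

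Along a ray $r\mapsto(z,r\om\xi)$, the full symbol is a Laurent polynomial in $r$ of bounded degree, up to $O(\om^{-N})$. If $|\varphi(z)|\ge\om^{-N}$, its coefficient of $r^2$ is $\gtrsim\om^{2-N}$ in modulus. By the Remez inequality, the symbol of $\om^{-1}Q\tilde P$ is at least $\om^{-N}$ in modulus on the boxes, outside a set of volume $\eta+o(1)$.

Put $Y=\tilde Ph-P'h'$. For $h$ in a subspace of codimension at most $3\eta\om^2$, Lemmas \ref{parametrix} and \ref{count} give
\[
\|h\|\lesssim\om^{N-1}\|Y\|+O(\om^{-\infty})\|h'\| .
\]
Also $P'$ is elliptic on the boxes. So for $h'$ in a subspace of codimension at most $3\eta\om^2$,
\[
\|h'\|\lesssim\om^{-1}\|P'h'\|\lesssim\om^{-1}\|Y\|+\|h\| .
\]
These two estimates prove \eqref{lowP}.

\medskip\noindent
\emph{Step 5: a relation between the three operators.}
For $v\in V_\om^3$ take $\delta$ from Lemma \ref{runge}, applied to the medium $C$, and put $y=\cE\delta$. Restrict $v$ to a subspace of codimension at most $2cL^2\le2\eta\om^2$. By \eqref{absurd} and the definition of $r_L$, there are then $h,h'\in V_{R\om}$, depending linearly on $v$, such that
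\begin{equation}\label{two}
\|M_Cy-Ph\|+\|M_{C'}y-P'h'\|\le2e^{-\om}\|v\| .
\end{equation}

Let $(u,t)$ be the Cauchy data of $y$ on $\gam$, and let $\hat v=u_C^\delta|_\gam$. The field $y-u_C^\delta$ solves the system outside $D$ and vanishes on $\pr\dom$. Hence
\[
t-N_C^-\hat v=-N_C^+(u-\hat v),\qquad M_Cy=-(N_C^++N_C^-)(u-\hat v).
\]
With $w$ as in Step 2, it follows that
\begin{equation}\label{split}
(u,t)=(v,N_C^-v)+(w,-N_C^+w)+O(e^{-\om}\|v\|)\quad\text{in }L^2\times H^{-1}.
\end{equation}

Next we bound the Taylor remainder in \eqref{taylor}. Put $\nu=\|v\|+\|h\|+\|h'\|$. By \eqref{split}, the data $(u,t)$ are $O(\nu)$ in $H^{-1}$. They are also $O(e^{\gamma\om}\nu)$ on a fixed complex neighborhood of $S$. Splitting their expansions at a large multiple of $\om$ shows that they are $O(\om^3\nu)$ pointwise on $S$. By the two constants theorem, this bound persists up to complex distance $1/\om$.

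The Cauchy--Kovalevskaya theorem, applied at the scale $1/\om$, now gives $\pr^\alpha y=O(\om^{3+|\alpha|}\nu)$ between $\gam$ and $\gam'$. Therefore
\[
\|M_{C'}y-\cM(u,t)\|\lesssim\om^{4-3k_0/4}\nu=\om^{-3N-5}\nu .
\]
Let $T$ belong to a bounded family of pseudodifferential operators. For $\alpha>\beta>0$, both $(1-\Pi_{\alpha\om})T\Pi_{\beta\om}$ and $\Pi_{\beta\om}T(1-\Pi_{\alpha\om})$ are $O(\om^{-\infty})$. So $\cS v+\tilde Ph-P'h'$ is negligible at frequencies above $2R\om$. At lower frequencies, the error in \eqref{split} remains exponentially small after $\cM$ is applied. Using \eqref{two}, we conclude that
\begin{equation}\label{relation}
\|\cS v+\tilde Ph-P'h'\|\le\om^{-2N-3}\nu .
\end{equation}

\medskip\noindent
\emph{Step 6: the count.}
We have $\dim V_\om^3\sim3\kappa\om^2$. Steps 3, 4 and 5 impose at most $11\eta\om^2=0.11\kappa\om^2$ linear conditions on $v$. We impose in addition
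\[
\Pi_{1.1\om}h=\Pi_{1.1\om}h'=0,
\]
which amounts to $(2.42+o(1))\kappa\om^2$ conditions. Some $v\ne0$ satisfies all of them.

For this $v$, the estimates \eqref{lowP}, \eqref{relation} and $\|\cS v\|\lesssim\om\|v\|$ give $\nu\lesssim\om^{N+1}\|v\|$. Consequently both $\Pi_{1.05\om}(\tilde Ph-P'h')$ and $(1-\Pi_{1.05\om})\cS v$ are $O(\om^{-\infty})\|v\|$. Applying $\Pi_{1.05\om}$ in \eqref{relation}, we obtain
\[
\|\cS v\|\lesssim\om^{-N-2}\|v\| .
\]
For large $\om$ this contradicts \eqref{lowS}.
\end{proof}

This completes the proof of Proposition \ref{key}, and with it the proofs of Theorems \ref{main} and \ref{main2}.

\begin{thebibliography}{99}

\bibitem{APSS} G.~S. Alberti, D. Poletti, S. Sanna and M. Santacesaria, Analytic inverse problems with finitely many random measurements, arXiv:2608.14324.

\bibitem{AS} G.~S. Alberti and M. Santacesaria, Calder\'on's inverse problem with a finite number of measurements, \emph{Forum Math. Sigma} 7 (2019), e35.

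\bibitem{ADMR} G. Alessandrini, M. Di Cristo, A. Morassi and E. Rosset, Stable determination of an inclusion in an elastic body by boundary measurements, \emph{SIAM J. Math. Anal.} 46 (2014), 2692--2729.

\bibitem{AI} G. Alessandrini and V. Isakov, Analyticity and uniqueness for the inverse conductivity problem, \emph{Rend. Istit. Mat. Univ. Trieste} 28 (1996), 351--369.

\bibitem{BFS} B. Barcel\'o, E. Fabes and J.~K. Seo, The inverse conductivity problem with one measurement: uniqueness for convex polyhedra, \emph{Proc. Amer. Math. Soc.} 122 (1994), 183--189.

\bibitem{BFI} H. Bellout, A. Friedman and V. Isakov, Stability for an inverse problem in potential theory, \emph{Trans. Amer. Math. Soc.} 332 (1992), 271--296.

\bibitem{Bogachev} V.~I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \emph{Math. USSR Izv.} 7 (1973), 345--356.

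\bibitem{Calderon} A.~P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., 1980, 65--73.

\bibitem{Carstea} C.~I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354.

\bibitem{CHN} C.~I. C\^arstea, N. Honda and G. Nakamura, Uniqueness in the inverse boundary value problem for piecewise homogeneous anisotropic elasticity, \emph{SIAM J. Math. Anal.} 50 (2018), 3291--3302; arXiv:1611.03930.

\bibitem{CDN} M. Costabel, M. Dauge and S. Nicaise, \emph{Corner Singularities and Analytic Regularity for Linear Elliptic Systems. Part I: Smooth Domains}, 2010.

\bibitem{FI} A. Friedman and V. Isakov, On the uniqueness in the inverse conductivity problem with one measurement, \emph{Indiana Univ. Math. J.} 38 (1989), 563--579.

\bibitem{Ikehata} M. Ikehata, Reconstruction of inclusion from boundary measurements, \emph{J. Inverse Ill-Posed Probl.} 10 (2002), 37--65.

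\bibitem{INT} M. Ikehata, G. Nakamura and K. Tanuma, Identification of the shape of the inclusion in the anisotropic elastic body, \emph{Appl. Anal.} 72 (1999), 17--26.

\bibitem{Isakov} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem{KS} H. Kang and J.~K. Seo, Inverse conductivity problem with one measurement: uniqueness of balls in $\R^3$, \emph{SIAM J. Appl. Math.} 59 (1999), 1533--1539.

\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, On instability mechanisms for inverse problems, arXiv:2012.01855.

\bibitem{Mandache} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem{MR1} A. Morassi and E. Rosset, Stable determination of cavities in elastic bodies, \emph{Inverse Problems} 20 (2004), 453--480.

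\bibitem{MR2} A. Morassi and E. Rosset, Uniqueness and stability in determining a rigid inclusion in an elastic body, \emph{Mem. Amer. Math. Soc.} 200 (2009), no. 938.

\bibitem{MN} C.~B. Morrey and L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 10 (1957), 271--290.

\bibitem{NU} G. Nakamura and G. Uhlmann, Inverse problems at the boundary for an elastic medium, \emph{SIAM J. Math. Anal.} 26 (1995), 263--279.

\bibitem{RS} A. R\"uland and M. Salo, Quantitative Runge approximation and inverse problems, \emph{Int. Math. Res. Not.} (2019), 6216--6234.

\bibitem{SYC} T. Sauer, J.~A. Yorke and M. Casdagli, Embedology, \emph{J. Statist. Phys.} 65 (1991), 579--616.

\bibitem{Seeley} R.~T. Seeley, Eigenfunction expansions of analytic functions, \emph{Proc. Amer. Math. Soc.} 21 (1969), 734--738.

\bibitem{Tanuma} K. Tanuma, Stroh formalism and Rayleigh waves, \emph{J. Elasticity} 89 (2007), 5--154.

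\bibitem{Tsou} C.-H. Tsou, On the stability of inverse conductivity problem for polyhedral inclusions under a single measurement, arXiv:2605.17484.

\bibitem{Vessella} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999), 695--703.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\bibitem{Poly} \emph{Identifying piecewise polynomial conductivities with a single boundary measurement}, arXiv:2612.09272.

\bibitem{Single} \emph{Inverse problems with a single random measurement}, arXiv:2612.13517.

\end{thebibliography}

\end{document}
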